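\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Non--orientable isotropic surfaces in $S^4$]{On isotropic Willmore and minimal surfaces in $S^4$: the non--orientable case in every conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed non--orientable surface, with any conformal structure, has a conformal superminimal immersion into $S^4$. If the surface has $\gamma$ cross-caps, every area $2\pi d$ with $d\geq5\gamma$ and $d\equiv\gamma \pmod 2$ occurs. The bound drops to $3\gamma$ for generic conformal structures, and also for the projective plane and all Klein bottles, where it is sharp. Isotropic Willmore immersions exist already for $d\geq\gamma+2$, and apart from the Veronese case they need not be conformally congruent to minimal ones. For $\R P^2$ we find the general solution of the equations of Dorfmeister and Wang and answer their question by an explicit non--minimal example.
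\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with closed non--orientable Willmore surfaces in $S^4$ which are isotropic, that is, whose curvature ellipse is everywhere a circle. The minimal ones among them are called superminimal. Dorfmeister and Wang \cite[Theorem 5.1]{DW} characterized the possibly branched isotropic two-spheres which descend to $\R P^2$ by a system of functional equations for the normalized potential. They gave a sequence of solutions, all leading to minimal surfaces, and left open whether every isotropic Willmore immersion of $\R P^2$ is conformally congruent to a minimal one \cite[Remark 5.6(4)]{DW}. Our aim is to replace $\R P^2$ by any closed non--orientable surface with any conformal structure, and to obtain immersions without branch points, minimal as well as non--minimal.

The model for such a statement is Bryant's theorem \cite{Bryant} that every compact Riemann surface has a conformal superminimal immersion into $S^4$. It was extended to $S^{2n}$ by Hano \cite{Hano} and complemented by approximation theorems in \cite{AFL}. Less is known without orientability. Minimal projective planes are treated in \cite{Ejiri,Gab}. Ishihara \cite{Ishihara} constructed harmonic maps into $S^4$ from $\R P^2$ and from quotients of hyperelliptic surfaces, leaving the immersion property aside. Lawson \cite{Lawson} immersed every closed non--orientable surface except $\R P^2$ minimally into $S^3$. Recently Karpukhin, Kusner, McGrath and Stern \cite{KKMS} embedded every closed non--orientable surface minimally into $S^4$. In these two constructions the topology is prescribed, but the conformal structure is not. To our knowledge, the non--orientable analogue of Bryant's theorem has not been proved before.

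Bryant's argument does not carry over directly. His formula produces Legendrian curves in $\C P^3$ from two free meromorphic functions, using coordinates adapted to a Legendrian line. A non--orientable surface needs a curve invariant under the quaternionic involution of $\C P^3$, and no Legendrian line is invariant. Invariance thus becomes a nonlinear differential equation for the two functions. Section 2 recalls this twistor picture, together with some facts on real algebraic curves.

In Section 3 we describe all isotropic Willmore immersions of a surface with $\gamma$ cross-caps by pairs of sections of a line bundle of degree $d\equiv\gamma\pmod2$. Their Willmore energy is $2\pi d$. We show that every such $d\geq\gamma+2$ occurs in every conformal class, and that non--minimal examples exist unless $(\gamma,d)=(1,3)$. The case $(\gamma,d)=(2,4)$ gives the Klein bottles of Breuning, Hirsch and M\"ader-Baumdicker \cite{BHM}.

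Section 4 contains the main result, Theorem \ref{thm-main}: {\em conformal superminimal immersions of area $2\pi d$ exist in every conformal class for all $d\geq5\gamma$ with $d\equiv\gamma\pmod 2$.} For Klein bottles we determine all possible areas; in each conformal class they are $12\pi,16\pi,20\pi,\dots$. For a generic conformal class the least possible $d$ lies between $2\gamma+1$ and $3\gamma$. The proof starts from a branched covering of one of the minimal projective planes of \cite{Ejiri,DW} and deforms the branch points away, keeping the conformal structure fixed. The closest earlier work in method is that of Chi and Mo \cite{CM,Chi} on branched superminimal maps from a fixed Riemann surface. In particular, Chi \cite{Chi} used deformation theory to find components of the expected dimension in that orientable setting.

In Section 5 we return to $\R P^2$. We solve the system of \cite{DW} in terms of two arbitrary polynomials, and answer the question above in the negative by an example of the least possible energy. The two deformation arguments needed in Section 4 are computational and are carried out in the appendix.

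{\em Throughout, $\Sigma$ is a closed connected non--orientable surface with Euler characteristic $2-\gamma$ and a fixed conformal structure. Its oriented double cover is a Riemann surface $M$ of genus $g=\gamma-1$, with canonical bundle $K$ and anti-holomorphic deck transformation $\mu$. Immersions have no branch points. We put $\W(y)=\int(1+|H|^2)\,\dd A$, which is the area if $y$ is minimal, and write $e(y)$ for the normal Euler number. ``Generic'' means outside a proper real analytic subset.}

\section{Review of twistor curves and quaternionic line bundles}

We collect here the known results on which the paper relies.

\subsection{Isotropic surfaces and their twistor lifts}
On $\C^4$ consider
\[
\sigma(x)=(-\bar x_2,\bar x_1,-\bar x_4,\bar x_3),\qquad
\omega(x,\xi)=x_1\xi_2-x_2\xi_1+x_3\xi_4-x_4\xi_3 .
\]
Then $\sigma^2=-1$, $\omega(\sigma x,\sigma\xi)=\overline{\omega(x,\xi)}$ and $\omega(x,\sigma x)=|x|^2$. The twistor fibration $\Pi:\C P^3\to S^4\subset\C^2\times\R$ is
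\begin{equation}\label{eq-Pi}
\Pi[x]=\frac{\bigl(2(x_1\bar x_3+\bar x_2x_4),\ 2(\bar x_2x_3-x_1\bar x_4),\ |x_1|^2+|x_2|^2-|x_3|^2-|x_4|^2\bigr)}{|x|^2}.
\end{equation}
Its fibre through $[x]$ is the line spanned by $x$ and $\sigma x$. The orientation preserving conformal transformations of $S^4$ are induced by the linear automorphisms of $\C^4$ commuting with $\sigma$.

A holomorphic map $\phi:M\to\C P^3$ of degree $d$ is written $\phi=[v]$ with $v\in H^0(L)\otimes\C^4$, where $L=\phi^*\mathcal O(1)$ has degree $d$. Primes denote derivatives in a local coordinate and a local trivialization. We call $\phi$ {\em Legendrian} if $\omega(v,\dd v)=0$.

\begin{theorem}[\cite{Bryant,Friedrich}, see also \cite{BFLPP,Montiel}]\label{thm-tw}\
\begin{enumerate}
\item If $\phi:M\to\C P^3$ is holomorphic and $y=\Pi\circ\phi$ is an immersion, then $y$ is conformal, isotropic and Willmore, and $\phi$ is its only holomorphic lift. Conversely, every conformal isotropic Willmore immersion of $M$ has this form, up to a reflection of $S^4$.
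\item In this situation $\W(y)=4\pi d$ and $|e(y)|=2d+2g-2$. Moreover, $y$ is minimal if and only if $\phi$ is Legendrian.
\end{enumerate}
\end{theorem}

We also recall Wintgen's inequality \cite{Wintgen}. Every immersion into $S^4$ of a closed surface with Euler characteristic $\chi$ satisfies
\begin{equation}\label{eq-Wintgen}
\W(y)\geq2\pi(\chi+|e(y)|).
\end{equation}
The non--orientable case follows by passing to the double cover.

\subsection{Quaternionic line bundles}
A holomorphic line bundle $L$ on $M$ is {\em quaternionic} if $\mu$ lifts to an anti-holomorphic, fibrewise antilinear map $j:L\to L$ with $j^2=-1$. It is {\em real} if the same holds with $j^2=1$. No line bundle is both. The bundles $K$ and $\mathcal O(p+\mu p)$ are real, and twisting by a real bundle preserves the quaternionic property. If $L$ is quaternionic, $j$ acts antilinearly on $H^0(L)$ with square $-1$, so $h^0(L)$ is even.

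\begin{theorem}[\cite{GH}, \cite{BHH}]\label{thm-quat}
Quaternionic line bundles of degree $d$ exist if and only if $d\equiv g+1\pmod2$. Their classes form one connected component $P_d$ of the fixed set of $L\mapsto\overline{\mu^*L}$ in $\Pic^d(M)$. It is a real torus of dimension $g$.
\end{theorem}

For quaternionic $L$, the map $\tau=j\otimes\sigma$ is an antilinear involution of $H^0(L)\otimes\C^4$. Its fixed elements will be called {\em real}. They are exactly the
\begin{equation}\label{eq-v}
v=(s,js,t,jt),\qquad s,t\in H^0(L).
\end{equation}

The fixed set of an anti-holomorphic involution of a complex manifold is totally real of half the dimension. Hence it meets an analytic subset of complex dimension $m$ in a set of real dimension at most $m$. In particular, a condition which holds outside a proper analytic subset holds generically on each component of the fixed set. We apply this to $P_d$, to the real $v$, and to the Teichm\"uller space of $\Sigma$, which is such a fixed set in the Teichm\"uller space of $M$ \cite{Earle}.

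\section{Isotropic Willmore immersions of non--orientable surfaces}

We first express invariance under $\mu$ in terms of the twistor lift. Then we show that there are enough invariant curves to avoid both branch points and minimality.

\subsection{From surfaces to sections and back}
The condition $\phi\circ\mu=\sigma\circ\phi$ behind the next statement is known; see \cite{Ishihara,BHM,Gab} and, for a recent use, \cite{CLW}.

\begin{theorem}\label{thm-rep}\
\begin{enumerate}
\item Let $L\in P_d$ and let $v$ be real. Assume that
\begin{equation}\label{eq-imm}
v,\ v',\ \sigma v\ \text{ are linearly independent at every point of } M.
\end{equation}
Then $\Pi[v]$ descends to a conformal isotropic Willmore immersion $y:\Sigma\to S^4$ with
\[
\W(y)=2\pi d,\qquad |e(y)|=d+\gamma-2 .
\]
The curve $[v]$ lies in no plane. In particular $h^0(L)\geq4$.
\item Conversely, up to a reflection, every conformal isotropic Willmore immersion $y:\Sigma\to S^4$ arises in this way. It determines $L$, and it determines $v$ up to a real factor. Its {\em degree} $d$ satisfies $d\equiv\gamma\pmod2$.
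\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $\phi=[v]$, reality gives $\phi\circ\mu=\sigma\circ\phi$, so $\Pi\circ\phi$ descends. Condition \eqref{eq-imm} says that $\phi'$ is nowhere tangent to a fibre, that is, $\Pi\circ\phi$ is an immersion. The formulas are those of Theorem \ref{thm-tw} divided by two. If $\phi(M)$ were contained in a plane $E$, it would be contained in the invariant line $E\cap\sigma E$, which is a fibre.

(2) Let $\phi$ be the holomorphic lift of the induced map on $M$. Then $\sigma\circ\phi\circ\mu$ is another holomorphic lift, hence equal to $\phi$. So $\sigma$ induces a quaternionic structure on $\phi^*\mathcal O(-1)$ and on its dual $L$. The inclusion $v:\phi^*\mathcal O(-1)\to\C^4$ is real for this structure. Two real sections defining $\phi$ differ by a constant, which must be real. The parity of $d$ follows from Theorem \ref{thm-quat}.
\end{proof}

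\begin{lemma}\label{lem-nonmin}
If $y$ is conformally congruent to a minimal immersion, then $\tilde\omega(v,\dd v)=0$ for some symplectic form $\tilde\omega$ on $\C^4$. If in addition $v\wedge v'\wedge v''$ has no zeros, then $(\gamma,d)=(1,3)$.
\end{lemma}

\begin{proof}
We may assume that the congruence preserves orientation, so that it is induced by a linear map $A$. Take $\tilde\omega=A^*\omega$ and apply Theorem \ref{thm-tw}. Differentiation gives $\tilde\omega(v,v'')=0$. If $v,v',v''$ are everywhere independent, they therefore span the kernel of $\tilde\omega(v,\cdot)$. So the nowhere vanishing sections $v\wedge v'\wedge v''$ of $K^3L^3\otimes\Lambda^3\C^4$ and $\tilde\omega(v,\cdot)$ of $L\otimes(\C^4)^*$ are proportional. Thus $K^3L^3\cong L$, whence $2d+6g-6=0$ and $(g,d)=(0,3)$.
\end{proof}

\subsection{Existence in every conformal class}

\begin{theorem}\label{thm-iso}
Let $d\geq\gamma+2$ and $d\equiv\gamma\pmod2$.
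\begin{enumerate}
\item $\Sigma$ has conformal isotropic Willmore immersions of degree $d$. They minimize $\W$ among all immersions of $\Sigma$ with the same normal Euler number.
\item If $(\gamma,d)\neq(1,3)$, some of them are not conformally congruent to any minimal immersion into $S^4$.
\item If also $d\geq2\gamma$, those of the form $\Pi[v]$ make up a connected manifold of dimension $4d-3\gamma+6$. The property in {\rm(2)} then holds on an open dense subset, unless $(\gamma,d)=(1,3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We look for $L\in P_d$ such that, for all $p\in M$,
\[
\text{(a)}\ \ H^1(L(-2p-2\mu p))=0,\qquad \text{(b)}\ \ H^1(L(-3p))=0 .
\]
Let first $d=g+3$. If (a) fails, then $L(-2p-2\mu p)\in P_{g-1}$ has a section, hence two independent ones. The locus of bundles of degree $g-1$ with $h^0\geq2$ is empty for $g\leq2$. For $g\geq3$ it has dimension at most $g-3$ by Martens' theorem \cite[Chapter IV]{ACGH}. As $p$ has two real parameters, (a) fails only on a compact subset of $P_d$ of dimension at most $g-1$. If (b) fails, then $KL^{-1}(3p)$ is effective of degree $g-2$. This confines $L$ to a subvariety of complex dimension at most $g-1$. So some $L\in P_{g+3}$ satisfies (a) and (b). For larger $d$, twist $L$ by $D+\mu D$ with $D$ effective.

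By (a), some $w\in H^0(L)\otimes\C^4$ has a prescribed $1$-jet at $p$ and zero $1$-jet at $\mu p$. Taking $v=w+\tau w$, we see that $v\mapsto(v(p),v'(p))$ maps the real sections onto $\C^8$. The pairs violating \eqref{eq-imm} have real codimension $4$. Letting $p$ vary, the real $v$ violating \eqref{eq-imm} somewhere form a closed set of codimension at least $2$. With \eqref{eq-Wintgen} this proves (1).

By (b), the map $v\mapsto(v,v',v'')(p)$ is onto on the complex sections. Dependent triples have complex codimension $2$. So the $v$ for which $v\wedge v'\wedge v''$ has a zero form a proper algebraic subset. A generic real $v$ avoids it, and (2) follows from Lemma \ref{lem-nonmin}.

If $d\geq2g+2$, every $L\in P_d$ satisfies (a) and (b). Indeed, $L(-2p-2\mu p)$ has degree at least $2g-2$ and, being quaternionic, is not $K$. The real sections modulo real factors form a bundle over $P_d$ whose fibre is a real projective space of dimension $4(d-g+1)-1$. Removing a closed set which has codimension at least $2$ in each fibre leaves it connected. This gives (3).
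\end{proof}

\begin{remark}
Let $e$ be even with $|e|\geq2\gamma$. By (1), the infimum of $\W$ over the immersions of $\Sigma$ with normal Euler number $e$ equals $2\pi(|e|+2-\gamma)$, and it is attained in every conformal class.
\end{remark}

\section{Superminimal immersions with prescribed conformal structure}

The real sections used so far form a vector space, whereas the Legendrian condition is a system of real quadratic equations on it. In this section we find solutions of that system which define immersions. A conformal superminimal immersion of $\Sigma$ has area $2\pi d$ with $d\equiv\gamma\pmod2$ by Theorem \ref{thm-rep}, and the question is which $d$ occur.

\begin{theorem}\label{thm-main}
Let $\Sigma$ be a closed non--orientable surface with $\gamma$ cross-caps and any conformal structure, and let $d\equiv\gamma\pmod2$.
\begin{enumerate}
\item If $d\geq5\gamma$, there is a conformal superminimal immersion $\Sigma\to S^4$ of area $2\pi d$.
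\item If $\gamma\leq2$, such an immersion exists if and only if $d\geq3\gamma$.
\item If $\gamma\geq3$ and the conformal structure is generic, such an immersion exists for every $d\geq3\gamma$ and for no $d\leq2\gamma$.
\end{enumerate}
Whenever existence is asserted, there is a smooth family of such immersions of dimension $2d-4\gamma+8$.
\end{theorem}

\subsection{Regular solutions}
For a line bundle $L$ consider the quadratic map
\[
\Theta:H^0(L)\otimes\C^4\to H^0(KL^2),\qquad \Theta(v)=\omega(v,\dd v).
\]
It does not depend on the trivialization, since $\omega(v,v)=0$. Its derivative at $v$ is
\begin{equation}\label{eq-D}
D_v(w)=\omega(w,\dd v)+\omega(v,\dd w)=\dd\,\omega(v,w)-2\omega(\dd v,w).
\end{equation}

\begin{definition}
A {\em regular solution} of degree $d$ is a pair $(L,v)$ such that $L\in P_d$, $H^1(L)=0$, $v$ is real, $\Theta(v)=0$ and $D_v$ is onto. It is {\em immersive} if $v\wedge v'$ has no zeros.
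\end{definition}

An immersive solution satisfies \eqref{eq-imm}, because $\omega(v,\cdot)$ vanishes on $v$ and $v'$ but not on $\sigma v$. So it defines a conformal superminimal immersion of $\Sigma$ of area $2\pi d$.

The map $\Theta$ intertwines $\tau$ with the antilinear involution of $H^0(KL^2)$ induced by $\mu$ and $j\otimes j$. For real $v$, the map $D_v$ is therefore the complexified derivative of a map between real vector spaces. Hence $\ker D_v$ is spanned by its real elements. If $(L,v)$ is regular, the implicit function theorem gives for each real $w\in\ker D_v$ a real analytic curve of regular solutions
\begin{equation}\label{eq-curve}
(L,v_\varepsilon),\qquad v_\varepsilon=v+\varepsilon w+O(\varepsilon^2),\quad\varepsilon\in\R \text{ small}.
\end{equation}

\subsection{Two deformation results}
Call $F\in\Pic^{g+1}(M)$ {\em admissible} if $H^1(F(-p))=0$ for all $p\in M$. Equivalently, $H^1(F)=0$ and $F$ has no base points. This fails only if some $KF^{-1}(p)$ is effective of degree $g-2$, hence only on a proper subvariety.

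For admissible $F$ we have $h^0(F)=2$. A basis $s_0,s_1$ gives a branched covering $f=s_1/s_0:M\to\C P^1$. Its ramification divisor $B$ is the divisor of $s_0\dd s_1-s_1\dd s_0$, so
\[
\mathcal O(B)\cong KF^2,\qquad\deg B=4g.
\]
Choose $s_0$ without zeros on $B$ and define
\[
\partial:H^0(F^m)\to H^0(KF^m|_B),\qquad \partial u=s_0^m\,\dd(u/s_0^m)\big|_B .
\]
Here $B$ is taken with its multiplicities. Since $\dd f$ vanishes on $B$, the map $\partial$ does not depend on $s_0$, and
\begin{equation}\label{eq-linear}
\partial(\ell u)=\ell\,\partial u\qquad\text{for all }\ell\in H^0(F).
\end{equation}
We say that $F$ {\em satisfies $(C_n)$} if it is admissible and $\partial$ is onto for $m=2n-1$.

\begin{proposition}\label{prop-start}
If $n\geq3$ is odd and some $F\in P_\gamma$ satisfies $(C_n)$, then there is an immersive regular solution of degree $n\gamma$.
\end{proposition}

\begin{proposition}\label{prop-step}
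If there is an immersive regular solution of degree $d$, then there is one of degree $d+2$.
\end{proposition}

Both propositions are proved in the appendix. We now check the hypothesis of the first one.

\begin{lemma}\label{lem-C}\
\begin{enumerate}
\item A generic $F\in P_\gamma$ satisfies $(C_5)$.
\item A generic $F\in P_\gamma$ satisfies $(C_3)$ if $\gamma\leq2$, or if $\gamma\geq3$ and the conformal structure is generic.
\end{enumerate}
\end{lemma}

\begin{proof}
The value $\partial u$ depends only on $u|_{2B}$, and every value is attained by a local section. So an admissible $F$ satisfies $(C_n)$ as soon as
\[
F^{2n-1}(-2B)\cong F^{2n-5}K^{-2}
\]
has vanishing $H^1$. This bundle has degree $g+9$ for $n=5$ and degree $5-3g$ for $n=3$. The special bundles of any degree $\geq g-1$ form a proper subvariety of the Picard variety, and $F\mapsto F^{2n-5}K^{-2}$ is surjective. This proves (1), and (2) for $g\leq1$.

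Let $g\geq2$. Condition $(C_3)$ does not involve $\mu$ and is Zariski open on the universal Picard variety over the moduli space of curves. If it holds for one pair $(M,F)$, then for all $M$ outside a proper subvariety it holds on a non-empty Zariski open subset of $\Pic^{g+1}(M)$. So one complex example proves (2).

Take the smooth model of
\[
\eta^{g+1}=\frac{x^2-1}{x^2+1},\qquad f=x,\qquad F=f^*\mathcal O(1).
\]
It is totally ramified over the four roots of $x^4=1$ and unramified elsewhere, so its genus is $g$. Decomposing under the cyclic covering group, $H^0(F^m)$ consists of the functions
\[
u=p_0(x)+(x^2+1)\sum_{i=1}^g p_i(x)\eta^i,\qquad \deg p_0\leq m,\quad\deg p_i\leq m-2 .
\]
Thus $h^0(F)=2$, $F$ is admissible, and $h^0(F^5)=4g+6$. At each ramification point the functions $(x^2+1)\eta^i$ vanish to the orders $1,\dots,g$, each order occurring once. Hence $\partial u=0$ if and only if $p_1,\dots,p_g$ vanish at all four roots. For $m=5$ this forces $p_1=\dots=p_g=0$. So $\partial$ has rank $4g=\deg B$.
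\end{proof}

\subsection{A lower bound}
The next lemma is a Kodaira--Spencer dimension count of the usual kind.

\begin{lemma}\label{lem-lower}
Let $g\geq2$. The curves of genus $g$ having a non-planar Legendrian immersion into $\C P^3$ of degree $d\leq2g+2$ lie in a proper subvariety of the moduli space.
\end{lemma}

\begin{proof}
These immersions are parametrized by a scheme of finite type. Suppose that it dominates the moduli space. By generic smoothness there is a family of them, over a smooth base, whose Kodaira--Spencer map at some member $\phi=[v]:M\to\C P^3$ is onto $H^1(TM)$. This map factors through the connecting homomorphism $\delta:H^0(N)\to H^1(TM)$ of the normal bundle $N=\phi^*T\C P^3/TM$.

Local sections of $N$ are represented by local sections $w$ of $L\otimes\C^4$ modulo the span of $v,v'$. Let $U\subset H^0(N)$ be the subspace on which $D_v(w)=0$. It contains the variation fields of all families of Legendrian curves through $\phi$, so $\delta(U)=H^1(TM)$.

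The map $U\to H^0(L^2)$, $w\mapsto\omega(v,w)$, is injective. Indeed, if $\omega(v,w)=0$, then $\omega(v',w)=0$ by \eqref{eq-D}. So $w$ lies in the Lagrangian plane spanned by $v,v'$.

Each $A\in\mathfrak{sp}(4,\C)$ gives an element $Av$ of $U\cap\ker\delta$. If this element is zero, then $A$ induces a holomorphic vector field on $M$, which vanishes since $g\geq2$. Then $v$ lies in an eigenspace of $A$, and $A=0$ since $\phi$ is non-planar.

It follows that $h^0(L^2)\geq(3g-3)+10>g$. So $L^2$ is non-special and $2d-g+1\geq3g+7$. This contradicts $d\leq2g+2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Lemma \ref{lem-C} and Proposition \ref{prop-start} give an immersive regular solution of degree $5\gamma$ in case (1), and of degree $3\gamma$ in cases (2) and (3). Proposition \ref{prop-step} gives all larger degrees of the same parity. Near such a solution $H^0(L)$ and $H^0(KL^2)$ form vector bundles over $P_d$. The real solutions modulo real factors therefore form a manifold of dimension
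\[
g+4(d-g+1)-(2d+g-1)-1=2d-4\gamma+8 .
\]

The non-existence statement in (3) follows from Lemma \ref{lem-lower}. For (2), recall that $h^0(L)\geq4$. If $\gamma=1$, this gives $d\geq3$. If $\gamma=2$, it gives $d\geq4$, and only $d=4$ has to be excluded. In that case the components of $v$ are a basis of $H^0(L)$, and $H^1(L(-3p))=0$ for all $p$. So $v\wedge v'\wedge v''$ has no zeros, which Lemma \ref{lem-nonmin} forbids. \qed

\begin{remark}\
\begin{enumerate}
\item The existence of all odd degrees $d\geq3$ for $\gamma=1$ is not new; see \cite{Ejiri,DW}.
\item Embeddings of $\Sigma$ satisfy $|e|\leq2\gamma$ \cite{Massey}, so an isotropic embedding has $d\leq\gamma+2$. For $\gamma\geq2$ our minimal surfaces are therefore not embedded, in contrast to those of \cite{KKMS}.
\item For $\gamma\geq3$ we do not determine the least degree. Nor do we know whether $3\gamma$ suffices for every conformal structure.
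\end{enumerate}
\end{remark}

\section{The projective plane}

We now compare the above with \cite{DW}. Let $M=\C P^1$ and $\mu(z)=-1/\bar z$, and write $h^*=\overline{h\circ\mu}$. For odd $d$, the sections of $\mathcal O(d)$ are the polynomials of degree at most $d$, and $js=z^ds^*$. The equations of \cite[Theorem 5.1]{DW} for the rational functions $f_1,\dots,f_4$ in the normalized potential are $f_1'f_4'+f_2'f_3'=0$ and
\begin{equation}\label{eq-DW}
f_1=-Gf_4^*,\quad f_2=-Gf_2^*,\quad f_3=-Gf_3^*,\quad f_4=-Gf_1^*,
\end{equation}
where $G=f_1f_4+f_2f_3$. For $v=(s,js,t,jt)$ put $W_{ab}=v_av_b'-v_bv_a'$.

\begin{theorem}\label{thm-rp2}\
\begin{enumerate}
\item Let $d$ be odd and let $s,t$ be polynomials of degree at most $d$ with $W_{13}\not\equiv0$. Then
\[
(f_1,f_2,f_3,f_4)=\frac{1}{W_{13}}\,(-W_{23},\,W_{12},\,-W_{34},\,W_{14})
\]
solves these equations, and $f_2=f_3$ if and only if $[v]$ is Legendrian. Conversely, every non-constant solution has this form.
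\item Up to a reflection, the conformal isotropic Willmore immersions $\R P^2\to S^4$ form one connected manifold of dimension $4d+3$ for each odd $d\geq3$. For $d=3$ they are the conformal images of the Veronese surface. For $d\geq5$, those in an open dense subset are not conformally congruent to minimal immersions.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Use Pl\"ucker coordinates $(p_{12},p_{13},p_{14},p_{23},p_{24},p_{34})$ and put
\[
\psi=[f_2:1:f_4:-f_1:-G:-f_3].
\]
This curve lies on the Klein quadric $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$, so it is a family of two-dimensional subspaces of $\C^4$. The equation $f_1'f_4'+f_2'f_3'=0$ says that its derivative $\psi\to\C^4/\psi$ has rank at most one. The action of $\sigma$ on Pl\"ucker coordinates is
\[
p\mapsto(\bar p_{12},\bar p_{24},-\bar p_{23},-\bar p_{14},\bar p_{13},\bar p_{34}).
\]
Hence $\sigma\circ\psi\circ\mu=\psi$ is equivalent to \eqref{eq-DW} together with $GG^*=1$. The last equation follows from \eqref{eq-DW} unless all $f_i$ vanish.

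For real $v$, the tangent lines $\psi=[v\wedge v']$ have both properties, and they give the stated $f_i$. Also $f_2-f_3=\omega(v,v')/W_{13}$.

Conversely, for a non-constant solution the kernel of $\psi\to\C^4/\psi$ defines a rational curve $\phi$ in $\C P^3$ with $\sigma\circ\phi\circ\mu=\phi$. It is non-constant, since $\sigma$ has no fixed points, and its tangent lines are $\psi$. As in the proof of Theorem \ref{thm-rep}, $\phi=[v]$ with $v$ real.

(2) Apply Theorems \ref{thm-rep} and \ref{thm-iso}. For $d=3$ the components of $v$ are a basis of $H^0(L)$. So any two such $v$ differ by a linear map commuting with $\sigma$.
\end{proof}

\begin{example}{\bf A non--minimal projective plane of energy $10\pi$.}
Let $r\neq0$ be real, and take $d=5$, $s=1$, $t=z+rz^2$. Then
\[
v=(1,\ z^5,\ z+rz^2,\ rz^3-z^4),
\]
and $y=\Pi[v]$ is given explicitly by \eqref{eq-Pi}. The components of $v$ span the space $V$ of polynomials $\sum_{k\leq5} a_kz^k$ with $a_2=ra_1$ and $a_3=-ra_4$.

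Suppose that \eqref{eq-imm} fails at $z_0$. By symmetry we may assume $z_0\neq\infty$. Then $v$ and $v'$ at $z_0$ and at $\mu z_0$ all lie in one $\sigma$-invariant plane. So $V$ contains the whole two-dimensional space of sections vanishing doubly at both points. In particular it contains
\[
(\bar z_0z^2+\rho z-z_0)^2,\qquad\rho=1-|z_0|^2 .
\]
This means that
\[
\rho^2-2|z_0|^2=-2r\rho z_0,\qquad 2\rho\bar z_0=-r\bar z_0^2 .
\]
The first equation excludes $z_0=0$, so the second gives $2\rho=-r\bar z_0$. The first then becomes $r^2/4-2=r^2$, which is impossible. Hence $y$ is an isotropic Willmore immersion of $\R P^2$ with $\W(y)=10\pi$.

At $z=0$ the components of $v$ vanish to the orders $0,5,1,3$. So the six Wronskians $W_{ab}$ vanish to the distinct orders $0,2,3,4,5,7$ and are linearly independent. By Lemma \ref{lem-nonmin}, $y$ is not conformally congruent to a minimal immersion. By Theorem \ref{thm-rp2}, no example of smaller energy exists.
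\end{example}

\section{Appendix: Proofs of Propositions \ref{prop-start} and \ref{prop-step}}

\begin{proof}[Proof of Proposition \ref{prop-start}]
We start from the twistor curve of an equivariant minimal projective plane \cite{Ejiri,DW},
\[
\nu(x_0,x_1)=(x_0^n,\ x_1^n,\ c\,x_0^{n-1}x_1,\ -c\,x_0x_1^{n-1}),\qquad c=\sqrt{\frac n{n-2}} .
\]
Its partial derivatives $\nu_0,\nu_1$ satisfy
\[
\omega(\nu_0,\nu_1)=\bigl(n^2-c^2n(n-2)\bigr)(x_0x_1)^{n-1}=0 .
\]
They are independent away from the origin, since two of their minors are $ncx_0^{2n-2}$ and $ncx_1^{2n-2}$. So they span a Lagrangian plane.

Choose $s_0\in H^0(F)$ without zeros on $B$ and put $s_1=js_0$. Let
\[
L=F^n,\qquad v=\nu(s_0,s_1).
\]
From now on $\nu_0,\nu_1$ are evaluated at $(s_0,s_1)$. As $n$ is odd, $L$ is quaternionic, and $v$ has the form \eqref{eq-v}. We have $nv=s_0\nu_0+s_1\nu_1$ and $\Theta(v)=0$. The section $v$ has no zeros, and $v\wedge v'$ vanishes only on $B$. Since $F$ is effective and non-special, $H^1(F^m)=0$ for all $m\geq1$.

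\smallskip
{\em Step 1: $(L,v)$ is a regular solution.}
There is an exact sequence of bundles
\[
0\to F^{\oplus2}\xrightarrow{(\nu_0,\nu_1)}L\otimes\C^4\longrightarrow(F^{2n-1})^{\oplus2}\to0,
\]
whose second map is $w\mapsto(u_0,u_1)=(\omega(\nu_0,w),\omega(\nu_1,w))$. Since $H^1(F)=0$, every pair of global sections $(u_0,u_1)$ comes from a global $w$. Put
\[
u=s_0u_0+s_1u_1=n\,\omega(v,w).
\]
In the trivialization $s_0=1$, $s_1=f$ we have $\dd v=\nu_1\dd f$, so \eqref{eq-D} becomes
\begin{equation}\label{eq-key}
nD_v(w)=\dd u-2n\,u_1\,\dd f .
\end{equation}
In particular $nD_v(w)|_B=\partial u$.

Every $u\in H^0(F^{2n})$ occurs. This follows from $H^1(F^{2n-2})=0$ and the exact sequence
\[
0\to F^{2n-2}\xrightarrow{(-s_1,s_0)}(F^{2n-1})^{\oplus2}\xrightarrow{(s_0,s_1)}F^{2n}\to0 .
\]
Moreover, for any $h\in H^0(F^{2n-2})$ we may add $(-hs_1,hs_0)$ to $(u_0,u_1)$. This keeps $u$ fixed and changes $D_v(w)$ by $-2h(s_0\dd s_1-s_1\dd s_0)$, which is an arbitrary section of $KL^2$ vanishing on $B$.

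By $(C_n)$ and \eqref{eq-linear} with $\ell=s_0$, the map $\partial$ is onto for $m=2n$. Hence $D_v$ is onto. We also see that every $u$ with $\partial u=0$ comes from some $w\in\ker D_v$. For this $w$, \eqref{eq-key} gives $2nu_1=\dd u/\dd f$.

\smallskip
{\em Step 2: there is a real $w\in\ker D_v$ with $u_1'(p)\neq0$ for all $p\in B$.}
Here $u_1$ is regarded as a function by means of $s_0=1$. Fix $p\in B$ and a coordinate $z$ with $f=f(p)+z^k$, $k\geq2$. By $(C_n)$ there is $\tilde u\in H^0(F^{2n-1})$ such that $\partial\tilde u$ equals $\dd z$ on $(k-1)p$ and vanishes on the rest of $B$. Put $u=(s_1-f(p)s_0)\tilde u$. The first factor vanishes on $(k-1)p$, so $\partial u=0$ by \eqref{eq-linear}. Near $p$,
\[
u=\tilde u(p)z^k+z^{k+1}+O(z^{k+2}),\qquad
\frac{\dd u}{\dd f}=\tilde u(p)+\frac{k+1}{k}\,z+O(z^2).
\]
By Step 1, the linear form $w\mapsto u_1'(p)$ is therefore non-zero on $\ker D_v$. It is then non-zero on the real elements of $\ker D_v$, since they span. As $B$ is finite, a generic real $w\in\ker D_v$ has the required property.

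\smallskip
{\em Step 3: the branch points disappear.}
Let $v_\varepsilon$ be the curve \eqref{eq-curve} for this $w$. For small $\varepsilon$ it has no zeros, and $[v_\varepsilon]$ is an immersion outside any fixed neighbourhood of $B$. On $\{\xi_1\neq0\}\subset\C P^3$ define the holomorphic functions
\[
X(\xi)=\frac{\xi_3}{c\,\xi_1},\qquad Y(\xi)=\frac{1}{\xi_1}\,\omega\bigl(\nu_1(1,X(\xi)),\xi\bigr).
\]
At $\xi=\nu(1,x)$ we have $\xi_1=1$, $X=x$ and $Y=0$. Differentiating $\omega(\nu_1,\nu)=0$ gives $\omega(\partial_x\nu_1,\nu)=0$, so $\dd Y=\omega(\nu_1(1,x),\cdot)$ there. Consequently, near $p\in B$,
\[
Y(v_\varepsilon(z))=\varepsilon u_1(z)+O(\varepsilon^2),\qquad
\frac{\dd}{\dd z}Y(v_\varepsilon(z))=\varepsilon\bigl(u_1'(z)+O(\varepsilon)\bigr),
\]
uniformly in $z$. For small $\varepsilon\neq0$ this derivative has no zero in a fixed neighbourhood of $p$. So $(L,v_\varepsilon)$ is an immersive regular solution of degree $n\gamma$.
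\end{proof}

The second proof attaches a conjugate pair of tangent lines to the curve and smooths the result. Attaching and smoothing rational curves is a standard device, see \cite{KMM}. Here it can be done by a direct computation.

\begin{proof}[Proof of Proposition \ref{prop-step}]
Let $(L,v)$ be an immersive regular solution. The curve $[v]$ is non-planar, so there is a point $q$ at which
\[
v=a_0+a_1z+a_2z^2+\cdots
\]
with $a_0,a_1,a_2$ independent. Note that $\omega(a_0,a_1)=0$. Put $\tilde L=L(q+\mu q)\in P_{d+2}$, so that $H^1(\tilde L)=0$. We regard the sections of $\tilde L$ as meromorphic sections of $L$. Then $j$, $\Theta$ and $D_v$ are given by the same formulas as before.

\smallskip
{\em Step 1: $(\tilde L,v)$ is a regular solution.}
If $w=b/z+O(1)$ near $q$, then
\begin{equation}\label{eq-pole}
D_v(w)=\Bigl(\frac{\omega(b,a_0)}{z^2}+\frac{2\omega(b,a_1)}{z}+O(1)\Bigr)\dd z .
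\end{equation}
As $a_0,a_1$ are independent, every principal part of order at most two occurs for a suitable $b$. The same holds at $\mu q$. Since $H^1(L)=0$, the residues of $w$ at $q$ and $\mu q$ can be prescribed independently. The image of $D_v$ already contains $H^0(KL^2)$, so it is all of $H^0(K\tilde L^2)$.

\smallskip
{\em Step 2: the deformation.}
Choose $w$ with residue $b=a_1$ at $q$ and no pole at $\mu q$. By \eqref{eq-pole}, $D_v(w)$ is holomorphic. After subtracting a holomorphic section from $w$, we may assume $D_v(w)=0$. Replacing $w$ by $w+\tau w$ makes it real and keeps the residue at $q$. Let $v_\varepsilon$ be the corresponding curve \eqref{eq-curve} for $\tilde L$. It is immersive outside any fixed neighbourhood of $\{q,\mu q\}$ when $\varepsilon$ is small. By symmetry it remains to look at $q$.

In a local frame of $\tilde L$ at $q$, the section $v_\varepsilon$ is the convergent power series
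\[
zv_\varepsilon=a_0z+a_1z^2+a_2z^3+O(z^4)+\varepsilon\bigl(a_1+O(z)\bigr)+O(\varepsilon^2).
\]
Give $z$ weight $1$ and $\varepsilon$ weight $2$, and write $O_m$ for a series all of whose terms have weight at least $m$. Choose linear forms $\lambda_0,\lambda_1,\lambda_2$ with $\lambda_i(a_k)=\delta_{ik}$ and put $h_i=\lambda_i(zv_\varepsilon)$. Then, for some constant $\kappa$,
\[
h_0=z+O_2,\qquad h_1=z^2+\varepsilon+O_3,\qquad h_2=z^3+\kappa\varepsilon z+O_4 .
\]
Therefore
\[
h_0h_1'-h_1h_0'=z^2-\varepsilon+O_3,\qquad h_0h_2'-h_2h_0'=2z^3+O_4 .
\]
Let $\rho=|z|+|\varepsilon|^{1/2}$. By weighted homogeneity,
\[
\rho^{-2}|z^2-\varepsilon|+\rho^{-3}|z|^3
\]
is bounded below by a positive constant, while the error terms contribute $O(\rho)$. So the two Wronskians have no common zero for small $\rho>0$. Hence $(\tilde L,v_\varepsilon)$ is an immersive regular solution of degree $d+2$ for all small $\varepsilon\neq0$.
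\end{proof}

\end{document}
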